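\documentclass[11pt,fleqn,centertags]{article}
\usepackage{mathptmx}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{amsthm}
\usepackage{hyperref}

\newtheorem{Theorem}{Theorem}
\newtheorem{rmk}{Remark}

\DeclareMathOperator{\Vol}{Vol}
\DeclareMathOperator{\Area}{Area}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Spin}{Spin}

\def\Hy{\mathbb{H}}
\def\PP{\mathcal{P}}
\def\Q{{\mathbb Q}}
\def\Z{{\mathbb Z}}
\def\A{{\mathbb A}}
\def\D{\mathcal{D}}
\def\OO{\mathcal{O}}
\def\p{\mathfrak{p}}
\def\dd{\mathfrak{d}}

\begin{document}
\title{\textbf{The sharp degree bound for fields of definition of arithmetic Kleinian reflection groups}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that the largest degree of a real field of definition of an arithmetic
Kleinian reflection group is exactly $4$.
\end{abstract}

\section{Introduction}

By Agol's finiteness theorem \cite{A}, only finitely many totally real fields occur
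as fields of definition of arithmetic reflection groups in hyperbolic $3$-space.
Nikulin \cite{N} bounded their degrees by $909$, and Belolipetsky \cite{B} by $35$.
Belolipetsky and Linowitz \cite{BL} lowered the bound to $9$, and to $6$ under a
hypothesis on class groups. In the other direction, examples are known in degrees
$1$, $2$ and $3$ (see, for instance, the tables in \cite{BY}).

Here we close the gap. We prove unconditionally that the degree is at most $4$, and
we construct a compact arithmetic Coxeter polyhedron defined over the quartic field
$\Q(\cos\frac{\pi}{15})$. We also bound the discriminants of the complex fields of
definition by $10^{12}$ (the bound in \cite{B} is $4.4\times10^{273}$).

The proofs in \cite{A,B,BL} rest on a spectral upper bound for the covolume. We use
instead the ratio of the surface area of the Coxeter polyhedron to its volume.
Geometry bounds this ratio from below, and Siegel's formula bounds it from above.
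Related ideas appear in the work of Raimbault \cite{R}, who exploits the fact that a
definite proportion of a Coxeter polytope lies near its walls, and of Ma \cite{M},
who compares volumes of mirrors with covolumes in signature $(2,n)$. As in
\cite{BL}, we apply the Odlyzko--Poitou discriminant bounds to class fields and use
a theorem of Armitage and Fr\"ohlich.

\section{Preliminaries}

Let $\PP\subset\Hy^3$ be a Coxeter polyhedron of finite volume and let $\Gamma$ be
the group generated by the reflections in its faces. The orientation preserving
subgroup of $\Gamma$ is called a {\em Kleinian reflection group}. Suppose that it is
arithmetic. By \cite[Lemma 7]{V1}, $\Gamma$ then preserves a lattice in a quaternary
quadratic space $(V,Q)$ over a totally real field $k$, where $Q$ has signature
$(3,1)$ at the identity embedding and is positive definite at the others. We call
$k$ the {\em real field of definition} and put $d=[k:\Q]$. The {\em field of
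definition} is $K=k(\sqrt{\det Q})$, see \cite[Sec.~10.2]{MR}. It has degree
$n_K=2d$ and one complex place. We write $\D_M$ for the absolute value of the
discriminant of a field $M$.

For a finite prime $v$ of $k$ let $q=q_v$ be its norm. Let $\dd$ be the discriminant
of $K/k$, let $N$ be its norm, and let $N_v$ be the norm of its $v$-part. Thus
$\D_K=\D_k^2N$. Exactly one real place ramifies in $K/k$, so Hilbert reciprocity
gives $N>1$. If $N$ is odd, it also gives, for every unit $\varepsilon$ of $k$,
\begin{equation}\label{rec}
\chi(\varepsilon):=\prod_{v\mid\dd}\Bigl(\frac{\varepsilon}{v}\Bigr)
=\operatorname{sign}\varepsilon;\qquad\text{in particular,}\quad N\equiv3\pmod 4.
\end{equation}

Let $H^+$ be the maximal elementary abelian $2$-extension of $k$ unramified at all
finite primes, and let $H$ be its maximal totally real subfield. Put $t=[H^+:k]$ and
$h=[H:k]$. Let $\Sigma$ be the group of square classes of totally positive elements
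of $k$ whose valuations are all even. It has the same order as the $2$-torsion of the
narrow class group, so $|\Sigma|=t$. If $\eta,\eta'\in k^\times$ are squares in
$H^+$, then by reciprocity they are simultaneously negative at an even number of real
places. This gives the Armitage--Fr\"ohlich inequality \cite{AF}
\begin{equation}\label{AF}
t\le 2^{\lfloor d/2\rfloor}h.
\end{equation}
It also shows that if $d=5$ and $t=4$, then some real place splits completely in
$H^+$.

We use the following unconditional inequality of Poitou \cite{Poi}. Let
$T(u)=9(\sin u-u\cos u)^2/u^6$ and $c>0$. A number field $M$ of degree $n$ with $r_1$
real places satisfies
\begin{equation}\label{poi}
\log\D_M\ge\alpha n+\beta r_1-\frac{12\pi}{5c}
+\sum_{\mathfrak P}w(\mathrm{N}\mathfrak P),
\end{equation}
where $\mathfrak P$ runs over the primes of $M$ and, with $\gamma$ denoting Euler's
constant,
\begin{align*}
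&\alpha=\gamma+\log4\pi-\int_0^\infty\frac{1-T(cu)}{\sinh u}\,du,\qquad
\beta=1-\int_0^\infty\frac{1-T(cu)}{2\cosh^2(u/2)}\,du,\\
&w(q)=4\log q\sum_{j\ge1}\frac{T(cj\log q)}{1+q^j}.
\end{align*}
Unless stated otherwise we take $c=0.9$. Then $\alpha>2.692$, $\beta>0.7084$,
$12\pi/(5c)<8.378$, and $w$ has the following lower bounds.
\begin{center}\small
\begin{tabular}{c|cccccccc}
$q$&2&3&4&5&7&8&9&11\\
$w(q)$&1.454&1.112&0.89&0.73&0.517&0.443&0.383&0.292\\ \hline
$q$&13&16&17&19&23&25&27&\\
$w(q)$&0.229&0.163&0.147&0.12&0.083&0.07&0.059&
\end{tabular}
\end{center}

\section{Results}

\begin{Theorem}
The field of definition $K$ of an arithmetic Kleinian reflection group satisfies
$n_K\le 8$ and $\D_K<10^{12}$. The bound for the degree is attained by a cocompact
group with $k=\Q(\cos\frac{\pi}{15})$ and $\D_K=1125^2\cdot59$.
\end{Theorem}

\begin{rmk}
There are arithmetic Coxeter prisms over $\Q$, $\Q(\sqrt2)$ and
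$\Q(\cos\frac{2\pi}{7})$, see \cite{BY}. Hence the degrees of the real fields of
definition in dimension $3$ are precisely $1$, $2$, $3$ and $4$.
\end{rmk}

\begin{rmk}
For $n_K=4,6,8$ the proof bounds the root discriminant of $K$ by $480$, $41$, $31$,
respectively. The corresponding bounds in \cite{BL} are $668$, $649$, $639$. We do
not claim that our discriminant bounds are sharp.
\end{rmk}

\section{Proof of Theorem 1}

If $\PP$ is not compact, then $n_K=2$ and $\D_K\le9240$ by \cite[Th.~1]{B}. So we
assume that $\PP$ is compact. Parts 1--3 establish the main inequality \eqref{main}.
Parts 4--6 deduce that $d\le5$ and bound the discriminant. Parts 7 and 8 exclude
$d=5$, and part 9 contains the example.

\subsection{}

We first show that
\begin{equation}\label{geom}
\Vol(\PP)\le\log(3/2)\,\Area(\partial\PP).
\end{equation}
Let $A=\Area(\partial\PP)$ and let $F$ be the number of faces. The polyhedron is
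simple and its plane angles are at most $\pi/2$. So an $n$-gonal face has area at
least $(n-4)\pi/2$, and Euler's formula gives $A\ge\pi(F-6)$.

Let $r$ be the distance from a vertex $p$ of a face of the largest area $A_0$. Put
$\psi(r)=\sinh^{-2}r\int_0^r\sinh^2u\,du$. This function increases to $1/2$, and the
vector field $\psi(r)\partial_r$ has divergence $1$. Its flux through the three faces
at $p$ vanishes.

Consider another face, of area $A'$, whose plane is at distance $l$ from $p$. At a
point of this plane at distance $u$ from the projection of $p$ we have
$\cosh r=\cosh l\cosh u$. The normal component of the field there is
$\psi(r)\sinh l/\sinh r\le1/(2\cosh u)$. The integral of the last function over a set
of area $A'$ is largest for a disc centred at $u=0$. Hence the flux is at most
\begin{equation*}
\pi\log\Bigl(1+\frac{A'}{2\pi}\Bigr)\le\frac{A'}3+\kappa,\qquad
\kappa=\pi\Bigl(\log\frac32-\frac13\Bigr),
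\end{equation*}
where we used the tangent line at $A'=\pi$. Summing over the faces, we get
\begin{equation*}
\Vol(\PP)\le\frac{A-A_0}3+\kappa(F-3)\le A\log\frac32+\frac{9\kappa-A_0}3.
\end{equation*}
As $9\kappa<2.04$, this proves \eqref{geom} when $A_0\ge2.04$. Otherwise
$\pi(F-6)\le2.04F$, so $F\le17$ and $A<35<4\pi\sinh^2(1.3)$. The isoperimetric
inequality then gives $\Vol(\PP)\le\psi(1.3)A<0.36A$, and \eqref{geom} holds again.

\subsection{}

Let $(e,e')=Q(e+e')-Q(e)-Q(e')$. For a totally positive $a\in k$ let $X_a$ be the
quadric $Q(e)=a$. At each place $v$ give $V_v$ the measure
$|\det(\,,)|_v^{1/2}de_1\cdots de_4$, which is independent of the basis. Let $\nu_v$
be the measure on $X_a(k_v)$ obtained by dividing it by $|a|_v\,dQ$. By the product
formula, $\D_k^{-3/2}\prod_v\nu_v$ is the Tamagawa measure on $X_a(\A)$. The measure
$\nu_v$ is unchanged by the substitutions $(Q,a)\to(\lambda Q,\lambda a)$ and
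$(e,a)\to(\lambda e,\lambda^2a)$.

At a definite real place $\nu_v$ is twice the standard measure on the unit sphere,
so it has mass $4\pi^2$. At the identity place it is $2\cosh^2l\,dl\,d\omega$, where a
unit vector is written as $e=(\sinh l,\omega\cosh l)$ with $\omega\in S^2$. For a ball
$\mathcal B\subset\Hy^3$ of radius $\rho$ this gives
\begin{equation*}
\int\Area(e^\perp\cap\mathcal B)\,d\nu
=8\pi\int_{-\rho}^{\rho}2\pi\Bigl(\frac{\cosh\rho}{\cosh l}-1\Bigr)\cosh^2l\,dl
=8\pi\Vol(\mathcal B).
\end{equation*}

For each finite $v$ choose a $\Gamma$-invariant lattice $L_v\subset V_v$, equal for
almost all $v$ to the completion of a fixed global lattice. Let $S_v(a)$ be the set
of $e\in X_a(k_v)$ such that the reflection in $e$ preserves $L_v$. The group
$G=\Spin(V)$ is transitive on the rational and on the adelic points of $X_a$. Both
$G$ and the stabilizer, a ternary spin group, have Tamagawa number $1$. Unfolding
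therefore gives Siegel's formula (cf.\ \cite[Ch.~IV]{W})
\begin{equation*}
\int_{G(\A)/G(k)}\sum_{e\in X_a(k)}\Phi(ge)\,dg=\int_{X_a(\A)}\Phi
\qquad(\Phi\ge0).
\end{equation*}

Take for $\Phi$ the product of $\Area(e^\perp\cap\mathcal B)$ and the characteristic
functions of the sets $S_v(a)$. By strong approximation the left side is an average
over $\Spin(3,1)$ modulo a lattice whose image is commensurable with $\Gamma$. A
mirror of $\Gamma$ with a normal vector in $X_a(k)$ is counted twice, through
$\pm e$. Every mirror has such a normal vector for exactly one square class $a$. The
average total area of the mirrors inside a translate of $\mathcal B$ is
$\Vol(\mathcal B)\Area(\partial\PP)/(2\Vol(\PP))$. Summing over the totally positive
square classes, we obtain
\begin{equation}\label{sieg}
\frac{\Area(\partial\PP)}{\Vol(\PP)}\le
\frac2\pi\,\frac{(4\pi^2)^d}{\D_k^{3/2}}\sum_a\prod_{v<\infty}\nu_v(S_v(a)).
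\end{equation}

\subsection{}

We now choose $L_v$ by a version of Watson's reduction and estimate the local
factors. The argument includes the dyadic primes. Write $\OO$ for the integers of
$k_v$ and $\p=(\varpi)$ for the maximal ideal. Among the pairs $(L,\lambda Q)$ with
$L$ invariant under $\Gamma$ and $\lambda Q(L)\subset\OO$, take one whose determinant
has the least valuation. Put $L_v=L$ and rename $\lambda Q$ as $Q$. The lattice
\begin{equation*}
R=\{e\in L:\ Q(e)\in\p,\ (e,L)\subset\p\}
\end{equation*}
is invariant. If $m=\dim L/R$, then $(R,Q/\varpi)$ is integral with determinant
$\varpi^{2m-4}\det L$. Hence $m\ge2$. It follows that $L=L_0\perp L_1$ with $L_0$
binary and unimodular. If $m\ge3$, then $L/R$ is isotropic, and by Hensel's lemma we
may take $L_0$ hyperbolic.

The reflection in a primitive vector $e\in L$ preserves $L$ exactly when
$(e,L)\subset Q(e)\OO$. In that case either $Q(e)$ is a unit or $e\in R$. In each of
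the three cases below, the second alternative forces $v(Q(e))=1$. We normalize $a$ so
that $v(a)\in\{0,1\}$. Then $S_v(a)\subset L$ if $v(a)=0$, and $S_v(a)\subset R$ if
$v(a)=1$.

\smallskip
{\it Case $m=4$.} Here $L$ is unimodular, $R=\p L$ and $N_v=1$. Counting points
modulo $\p$ gives $\nu_v(S_v(a))=1\pm q^{-2}$ for $v(a)=0$. For $v(a)=1$ the set is
empty.

\smallskip
{\it Case $m=2$.} Here $Q=Q_0\perp\varpi Q_1$. The pair
$(R,Q/\varpi)\cong\varpi Q_0\perp Q_1$ is also minimal, so $Q_1$ is unimodular and
$N_v=1$. Put $\epsilon_i=1$ if $Q_i$ is isotropic, and $\epsilon_i=-1$ otherwise.
Counting points modulo $\p$ gives $\nu_v(S_v(a))\le(q-\epsilon_i)/q^2$ for $v(a)=i$.
The sum of the two bounds is at most $2/q$ unless $\epsilon_0=\epsilon_1=-1$. In that
case it is $2(q+1)/q^2$, and $v$ splits in $K$.

\smallskip
{\it Case $m=3$.} Here $L_1$ has a basis $f,f'$ with $Q(f)$ a unit and $f'\in R$. If
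$Q(f')$ were in $\p^2$, the pair $(R,Q/\varpi^2)$ would be integral with a smaller
determinant. So $Q$ is given on $L_1$ by a unit multiple of an Eisenstein form. Thus
$v$ ramifies in $K$ and
\begin{equation*}
Q=e_1e_2+u\,\mathrm{N}(z),\qquad e_1,e_2\in\OO,\quad z\in\OO_{K_v},\quad
u\in\OO^\times .
\end{equation*}
Write $N_v=q^{\delta}$. Then $|\det L|_v=N_v^{-1}$, and the norms of units form a
subgroup of $\OO^\times$ of index $2$ and conductor $\p^\delta$. Let $\mu_j$ be the
proportion of $z$ with $u\,\mathrm{N}(z)\equiv a\pmod{\p^j}$. It follows that
$\mu_j=q^{-j}$ for $v(a)<j<v(a)+\delta$, and $\mu_j\le2q^{-j}$ for larger $j$.

The density of the values of $e_1e_2$ at a point of valuation $n$ is
$(n+1)(1-q^{-1})$. If $e_1,e_2$ are restricted to $\p$, it is $(n-1)(1-q^{-1})$ for
$n\ge2$ and zero otherwise. Therefore $N_v^{1/2}\nu_v(S_v(a))$ is at most
\begin{align*}
&(1-q^{-1})\sum_{j\ge0}\mu_j\le1+N_v^{-1}&&\text{if } v(a)=0,\\
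&q(1-q^{-1})\sum_{j\ge2}\mu_j\le q^{-1}+N_v^{-1}&&\text{if } v(a)=1.
\end{align*}

In all three cases the bounds for the two parities of $v(a)$ add up to at most
$N_v^{-1/2}B_v$, where
\begin{equation*}
B_v=\begin{cases}
1+q^{-1}+2N_v^{-1}&\text{if $v$ ramifies in $K$},\\
3/2&\text{if $q=2$ and $v$ splits in $K$},\\
1+q^{-2}&\text{otherwise}.
\end{cases}
\end{equation*}
At most $|\Sigma|=t$ classes $a$ have prescribed parities of all their valuations.
So \eqref{geom} and \eqref{sieg} yield
\begin{equation}\label{main}
3.874<\frac{\pi}{2\log(3/2)}\le\frac{t\,(4\pi^2)^d}{\D_k^{3/2}N^{1/2}}\prod_vB_v .
\end{equation}

We shall need one refinement. Suppose that $v\mid\dd$ does not split completely in
$H^+$. The ideal $(a)$ is trivial in the narrow class group, so the parity of $v(a)$
is determined by the other parities. For one such $v$ we may therefore replace $B_v$
in \eqref{main} by $1+N_v^{-1}$.

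\subsection{}

From now on ``ramified'' means ramified in $K/k$. Put $x=\log\D_k$. Let $b_v=0$ if
$v$ is unramified and $q>50$, and let $b_v=\log B_v$ otherwise. We have
$\sum_{q_v>50}q_v^{-2}<0.0041d$, so \eqref{main} gives
\begin{equation}\label{log}
1.5x+0.5\log N-\sum_vb_v\le\log t+3.68d-1.354 .
\end{equation}
Let $W_v$ be $w(q)$, $w(q^2)$ or $2w(q)$ according as $v$ is ramified, inert or
split. Note that always $W_v\ge w(q^2)$ for unramified $v$. Applying \eqref{poi} to
$k$ and $K$, we get
\begin{align}
x&\ge3.4004d-8.378+\sum_vw(q_v),\label{pk}\\
2x+\log N&\ge6.8008d-9.7948+\sum_vW_v.\label{pK}
\end{align}
The local terms satisfy
\begin{align}
b_v&\le0.04w(q)+\min\{0.2W_v,\ 0.73w(q^2)\}&&\text{for unramified }v,\label{unr}\\
b_v&\le0.6w(q)+0.03\log N_v&&\text{for all }v.\label{all}
\end{align}
Indeed, for $7\le q\le49$ the first term of the series for $w$ already gives
$q^{-2}\le0.04w(q)$. For $q\ge29$ we have $\log(1+3/q)<0.03\log q$. The remaining
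cases are read from the table of $w$.

Put $Z_v=0.5\log N_v-b_v+0.04w(q_v)$ and $Y_v=Z_v-0.2\log N_v+0.2W_v$. Combining
\eqref{log} with $0.04$ times \eqref{pk}, we get
\begin{equation}\label{Z}
1.46x+\sum_vZ_v\le\log t+3.544d-1.018 .
\end{equation}
For ramified primes we have the following lower bounds. Here $N_v=4$ and $N_v=8$
occur only with $q=2$.
\begin{center}\small
\begin{tabular}{c|cccccccc}
$N_v$&3&4&5&7&8&9&11&$\ge13$\\ \hline
$Z_v$&$-0.0994$&0.058&0.363&0.636&0.538&0.826&0.969&0.95\\
$Y_v$&$-0.097$&0.071&0.188&0.351&0.413&0.463&0.548&0.61
\end{tabular}
\end{center}

\subsection{}

In this part we assume $d\ge2$ and bound $h$ and $t$. We begin by counting small
representatives of $\Sigma$, in the spirit of \cite{BST}. Put $\Delta=\D_k^{1/d}$. If
$a$ represents a class in $\Sigma$ and $(a)=\mathfrak a^2$, then $\mathfrak a^{-1}$
with the form $\Tr(az^2)$ is a Euclidean lattice of covolume $\D_k^{1/2}$. By Poisson
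summation,
$\sum_{z\in\mathfrak a^{-1}}\exp(-\Tr(az^2)/\Delta)\ge\pi^{d/2}$.
For $z\ne0$ the element $az^2$ is a totally positive integer, and it determines $a$
and $\pm z$. Hence
\begin{equation*}
t\,(\pi^{d/2}-1)\le2\sum_{\xi\in\OO_k,\ \xi\gg0}\exp(-\Tr(\xi)/\Delta).
\end{equation*}
By \cite{GV} there is a function $g\ge0$ with $g(u)\ge e^{-u}$ for $u\ge0$, with
integral $(1-e^{-1})^{-1}$, and with Fourier transform supported in $[-1,1]$. Apply
Poisson summation to $\prod_\sigma g(\sigma(\xi)/\Delta)$ on $\OO_k$. A nonzero
element of the inverse different has a conjugate of absolute value at least
$1/\Delta$, so only the zero frequency contributes. We obtain
\begin{equation}\label{count}
t\le\frac{2(1-e^{-1})^{-d}}{\pi^{d/2}-1}\,\D_k^{1/2}\le2.34\,\D_k^{1/2}.
\end{equation}

Now let $M$ be $H$ or $H^+$, let $m=[M:k]$, and let $s$ be the number of real places
of $k$ which split completely in $M$. The residue degrees in $M/k$ are at most $2$,
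and $\D_M=\D_k^m$. So \eqref{poi} gives
\begin{equation}\label{pM}
x\ge\alpha d+\beta s-\frac{12\pi}{5cm}+\frac12\sum_vw(q_v^2).
\end{equation}
If $v$ splits completely in $M$, its term may be replaced by the larger number
$w(q_v)$.

Suppose that $h\ge64$, and use \eqref{pM} with $M=H$ and $c=1/4$. From
$T(u)\ge1-u^2/5$ we get $\alpha+\beta>4.014$ and $w(4)/2>0.54>\log(3/2)$. Thus
$\D_k\ge1.5^{n_2}e^{4.014d-0.472}$, where $n_2$ is the number of primes of norm $2$.
On the other hand,
\begin{equation*}
N^{-1/2}\prod_vB_v\le1.5^{n_2}
\Bigl(\sqrt{\tfrac{17}{16}}\cdot\tfrac2{\sqrt3}\prod_{p\ge5}(1+p^{-2})\Bigr)^d
\le1.5^{n_2}\,1.31^d .
\end{equation*}
By \eqref{count}, the right side of \eqref{main} is then at most
$2.34\,e^{0.472}\,0.935^d<3.3$. This contradiction shows that $h\le32$.

Return to $c=0.9$ and substitute \eqref{pM} in \eqref{Z}. A prime $v$ contributes
$Z_v+0.73w(q^2)$ to the left side. By \eqref{unr} this is nonnegative if $v$ is
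unramified. If $v$ is ramified, it is at least $0.18$ for $N_v=3$, at least $0.41$
for $N_v=5$, and at least $0.6$ otherwise. Some prime is ramified, so
\begin{equation}\label{class}
0.386d+1.034s+1.018+\lambda\le\log t+12.24/m
\end{equation}
with $\lambda=0.18$. For $M=H^+$ we may even take $\lambda=0.58$. Indeed, if a
ramified prime of norm $3$ or $5$ splits completely in $H^+$, then it contributes
$Z_v+1.46w(q)>1$. If it does not, the refinement in part 3 increases its contribution
by $\log(3/2)$ or $\log(4/3)$, respectively.

Take $M=H$, so that $s=d$. By \eqref{AF} and \eqref{class},
\begin{equation*}
1.42d-\lfloor d/2\rfloor\log2+1.198\le\log h+12.24/h .
\end{equation*}
The left side exceeds $4.7$ for $d\ge3$ and $6.9$ for $d\ge5$. The right side is
less than $6.82$ for $h=2$, and less than $4.5$ for $4\le h\le32$. Hence $h\le2$ for
$d\ge3$, and $h=1$ for $d\ge5$.

Let $d\ge5$ and take $M=H^+$. Now $\log t\le0.347d$ by \eqref{AF}, so \eqref{class}
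fails for $t\ge8$. If $d=5$ and $t=4$, then $s\ge1$; the left side of \eqref{class}
exceeds $4.56$, while the right side is less than $4.45$. Altogether,
\begin{equation}\label{t}
t\le64,\ 4,\ 8,\ 2\ \text{ for }\ d=2,\ 3,\ 4,\ 5,\qquad t\le4\ \text{ for }\ d\ge6 .
\end{equation}

\subsection{}

Combine \eqref{log} with $0.47$ times \eqref{pK} and $0.13$ times \eqref{pk}. By
\eqref{unr} and \eqref{all} the local terms can be dropped, and we get
\begin{equation}\label{six}
0.43x\le\log t+0.0416d+4.339 .
\end{equation}
For $d\ge7$ and $t\le4$ this contradicts \eqref{pk}. Let $d=6$. If $t\le2$, then
\eqref{six} gives $x<12.3$. But the least discriminant of a totally real sextic field
is $300125>e^{12.6}$ \cite{Poh}. If $t=4$, then \eqref{six} gives $x<13.9$, while
\eqref{pM} with $M=H^+$ gives $x>14$. Hence $d\le5$.

Next, \eqref{log}, \eqref{all} and $0.6$ times \eqref{pk} give
\begin{equation*}
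0.45\log\D_K\le0.9x+0.47\log N\le\log t+1.64d+3.673 .
\end{equation*}
By \eqref{t}, and since $t=1$ for $k=\Q$, we find that $\log\D_K$ is less than
$11.81$, $24.694$, $22.18$, $27.37$ for $d=1,2,3,4$, respectively. Once $d=5$ is
excluded, this proves that $\D_K<10^{12}$ and gives the bounds in Remark~2.

\subsection{}

Let $d=5$, so that $h=1$ and $t\le2$. Inequality \eqref{pK} implies
\begin{equation}\label{five}
2x+\log N\ge24.209+\sum_vW_v .
\end{equation}
Combine $0.2$ times \eqref{five} with \eqref{Z}. By \eqref{unr} we have $Y_v\ge0$ for
unramified $v$, so
\begin{equation}\label{Y}
Y:=\sum_{v\mid\dd}Y_v\le\log t+11.861-1.06x\le12.555-1.06x .
\end{equation}

Let $n_3$ be the number of ramified primes of norm $3$. Then $Y\ge-0.097n_3$, and
$x\ge8.624+1.112n_3$ by \eqref{pk}. So \eqref{Y} gives $n_3\le3$. If every ramified
prime had $N_v\le4$, then \eqref{five} would give $2x\ge24.209+0.013n_3$, which is
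incompatible with \eqref{Y} for $n_3\le3$. Therefore
\begin{equation}\label{big}
N_v\ge5\quad\text{for some }v .
\end{equation}
Now $Y\ge0.188-0.097n_3$, and the bound $x\ge8.624+1.112n_3$ excludes $n_3=3$. If
$n_3=2$, then by \eqref{rec} the other ramified primes cannot all have norm $5$, so
$Y\ge0.188+0.071-0.194$. In every case $Y\ge0.065$, and \eqref{Y} gives
$\D_k<132000$.

There are exactly fifteen totally real quintic fields in this range \cite{D}. They
are listed in Table~1. Each is generated by a root $\theta$ of a monic polynomial of
discriminant $\D_k$, so its primes are found by factoring this polynomial modulo $p$.

\begin{table}[ht]
\centering\small
\begin{tabular}{r|l|l|c}
$\D_k$&coefficients&prime norms $\le9$&bound for $Y$\\ \hline
14641&$1,-1,-4,3,3,-1$&none&\\
24217&$1,0,-5,-1,3,1$&5&\\
36497&$1,-2,-3,5,1,-1$&3&\\
38569&$1,0,-5,0,4,-1$&7&\\ \hline
65657&$1,-1,-5,2,5,1$&3, 5&0.11\\
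70601&$1,-1,-5,2,3,-1$&7, 9&0.03\\
81509&$1,-1,-5,3,5,-2$&2, 9&0\\
81589&$1,0,-6,0,8,-1$&2&0.57\\
89417&$1,0,-6,-1,8,3$&3, 5&0.47\\
101833&$1,-1,-5,5,2,-1$&5, 7, 7&0.34\\
106069&$1,-2,-4,7,3,-4$&2, 7&0.29\\
117688&$1,-1,-5,4,4,-1$&2, 8&0.18\\
122821&$1,-2,-4,4,3,-1$&4, 8&0.14\\
124817&$1,0,-7,-6,2,1$&3, 7&0.12\\
126032&$1,0,-6,0,6,-2$&2, 3&0.11
\end{tabular}
\caption{The totally real quintic fields with $\D_k<132000$. Coefficients are listed
from the leading one.}
\end{table}

In five of these fields the following units, together with $-1$, have independent
sign vectors. Since $h=1$, these five fields have $t=1$.
\begin{center}\small
\begin{tabular}{r|l}
14641&$\theta,\ \theta\pm1,\ \theta^2-2$\\
24217&$\theta,\ \theta\pm1,\ \theta^2-\theta-1$\\
65657&$\theta,\ \theta+1,\ \theta^2-2,\ \theta^2-\theta-1$\\
70601&$\theta,\ \theta\pm1,\ \theta^2+\theta-1$\\
81509&$\theta\pm1,\ \theta^2+\theta-1,\ \theta^2-3$
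\end{tabular}
\end{center}

The last column of Table~1 is the bound \eqref{Y}, with $t=1$ for these fields and
$t\le2$ for the others. Compare it with the values of $Y_v$ in part 4, and use
\eqref{rec} and \eqref{big}. For $\D_k\ge65657$ only two possibilities remain. The
first is $N=15$ with $\D_k=65657$ or $89417$. Then the left side of \eqref{five} is
less than $25.6$ and the right side exceeds $26$. The second is $N=8$ or $11$ with
$\D_k=81589$. Then the left side is less than $25.02$, while the prime of norm $2$
makes the right side exceed $25.09$. Both are impossible.

\subsection{}

It remains to treat the first four fields. Inequality \eqref{Z} bounds $\sum_vZ_v$
for them by $2.699$, $1.964$, $2.058$ and $1.978$, respectively. An unramified prime
has $Z_v\ge-0.061$ if $q=3$, $Z_v\ge-0.011$ if $q=5$, and $Z_v\ge0$ if $q\ge7$. The
prime $2$ is inert in all four fields and would contribute more than $3$ if it
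ramified. So $N$ is odd and \eqref{rec} applies. A ramified prime has
$Z_v\ge0.5\log q-\log(1+3/q)+0.04w(q)$, which gives the following lower bounds.
\begin{center}\small
\begin{tabular}{c|cccccccc}
$q\ge$&13&17&23&31&59&79&81&229\\ \hline
$Z_v$&1.083&1.25&1.44&1.62&1.989&2.147&2.16&2.7
\end{tabular}
\end{center}
We write $[p,r]$ for the prime $(p,\theta-r)$.

\smallskip
{\it The field with $\D_k=14641$.} This is $\Q(\cos\frac{2\pi}{11})$. Its odd prime
norms below $229$ are $11$, which occurs once, and the primes $p\equiv\pm1\pmod{11}$.
Three ramified primes would contribute too much. So would two, since by \eqref{rec}
one of them would have norm $\equiv1\pmod4$, hence at least $89$. Thus $\dd$ is prime
and $N<229$. By \eqref{five} we have $N>152$, and so $N=199$ by \eqref{rec}. Modulo
any prime above $199$ the five conjugates of the unit $2\cos\frac{2\pi}{11}$ are
$3,7,47,18,123$. Only $3$ is a quadratic non-residue. But three of the conjugates are
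negative, which contradicts \eqref{rec}.

\smallskip
{\it The field with $\D_k=24217$.} The prime norms below $29$ are $5,17,17,23$. If
the prime of norm $5$ is unramified, then $\dd$ is prime and $N\le53$, while
\eqref{five} requires $N>55$. If it is ramified, there is exactly one more ramified
prime. Its norm is less than $31$ and is $\equiv3\pmod4$. So $N=115$, while
\eqref{five} now requires $N>125$.

\smallskip
{\it The field with $\D_k=36497$.} All primes other than $\p_3=[3,-1]$ have norm at
least $13$. By \eqref{big} and the bounds above, exactly one of them is ramified. Let
$q$ be its norm. If $\p_3\nmid\dd$, then \eqref{Z}, \eqref{five} and \eqref{rec} give
$35<q<79$ and $q\equiv3\pmod4$. If $\p_3\mid\dd$, they give $25<q<81$ and
$q\equiv1\pmod4$. There are no primes of norm $41$, $43$, $61$ or $73$, and the
possibilities for $\dd$ are
\begin{align*}
\text{(i)}\quad&[47,3],\ \ [47,-4],\ \ [59,20],\ \ [67,9],\ \ [71,-17],\\
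&\p_3[29,-13],\ \ \p_3[37,17],\ \ \p_3\,(7,\theta^2+2\theta-2);\\
\text{(ii)}\quad&[67,20],\ \ [71,-10],\ \ \p_3[53,-9].
\end{align*}
The unit $(\theta-1)(\theta^2+\theta-1)$ is totally positive, but in the cases (i)
$\chi$ takes the value $-1$ on it. In the cases (ii) we have $\chi(\theta)=-1$ and
$\chi(\theta-1)=1$, although no real number satisfies $\theta<0<\theta-1$. Both
contradict \eqref{rec}.

\smallskip
{\it The field with $\D_k=38569$.} The prime norms below $32$ are $7,11,11,13,17$. If
$\dd$ is prime, then $21<N<59$. If it is not, then $N=7\cdot13$ or $7\cdot17$. With
\eqref{rec} this leaves
\begin{equation*}
[43,-12],\quad[43,-18],\quad[47,-6],\quad[7,3][13,-6],\quad[7,3][17,3].
\end{equation*}
In the first four cases $\chi(\theta+2)=-1$, although $\theta+2$ is a totally
positive unit. In the last case $\chi(\theta-1)=1$ and $\chi(\theta^2+\theta-1)=-1$.
Both elements are units, and $\theta>1$ implies $\theta^2+\theta-1>0$. So \eqref{rec}
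fails again.

\smallskip
We have proved that $d\le4$, that is, $n_K\le8$.

\subsection{}

Finally, we construct the example. Put
\begin{equation*}
\tau=2\cos\frac{\pi}{30},\qquad\varphi=2\cos\frac{\pi}{5},\qquad
\eta=2\cos\frac{7\pi}{15},\qquad\zeta=2+\eta .
\end{equation*}
Then $k=\Q(\eta)=\Q(\cos\frac{\pi}{15})$ is a quartic field of discriminant $1125$,
and
\begin{equation*}
\eta^4+\eta^3-4\eta^2-4\eta+1=0,\qquad\tau^2=4-\eta^2,\qquad\varphi=1+3\eta-\eta^3 .
\end{equation*}
Consider the matrix
\begin{equation*}
C=\begin{pmatrix}
2&-\varphi&0&0&-\tau\zeta&-\tau(\zeta-1)\\
-\varphi&2&-1&0&0&-\tau\zeta\\
0&-1&2&-\tau&0&0\\
0&0&-\tau&2&-1&0\\
-\tau\zeta&0&0&-1&2&-\varphi\\
-\tau(\zeta-1)&-\tau\zeta&0&0&-\varphi&2
\end{pmatrix}.
\end{equation*}
We have $\tau\zeta>\tau(\zeta-1)>2$. So the Coxeter diagram of $C$ is the path with
labels $5,3,30,3,5$, together with the dotted edges $15$, $16$ and $26$.

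The central $4\times4$ block $C_0$ has determinant $9-4\tau^2=4\eta^2-7$. This number
is negative, and its other three conjugates are positive. The block contains a
positive definite $3\times3$ principal submatrix with rational entries. Hence $C_0$
has signature $(3,1)$, and it becomes positive definite under every embedding which is
non-trivial on $k$.

The corner entries of the adjugate of $C_0$ are $6-2\tau^2$ on the diagonal and $\tau$
off the diagonal. Put $S=\tau^2\zeta^2+\varphi^2$. Then $C$ has rank $4$ if and only
if
\begin{equation*}
(3-\tau^2)S+\tau^2\zeta\varphi=9-4\tau^2,\qquad
4(3-\tau^2)\zeta\varphi+S=(1-\zeta)(9-4\tau^2).
\end{equation*}
Both identities follow from the equalities
\begin{align*}
&S=19+15\eta-4\eta^2-4\eta^3,&&(3-\tau^2)S=-19-11\eta+7\eta^2+3\eta^3,\\
&\tau^2\zeta\varphi=12+11\eta-3\eta^2-3\eta^3,&&(3-\tau^2)\zeta\varphi=-3-2\eta .
\end{align*}

Thus $C$ is indecomposable, has rank $4$ and signature $(3,1)$, and has non-positive
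entries off the diagonal. By \cite[Th.~2.1]{V2}, $C/2$ is the Gram matrix of a
polyhedron $\PP\subset\Hy^3$, which is a Coxeter polyhedron. Its vertices in $\Hy^3$
correspond to the elliptic subdiagrams
\begin{equation*}
123,\quad124,\quad134,\quad235,\quad245,\quad346,\quad356,\quad456 .
\end{equation*}
Each of the twelve elliptic pairs lies in exactly two of these triples. So every edge
has two ends in $\Hy^3$, and $\PP$ is compact.

The entries of $C$ are totally real algebraic integers. The factor $\tau$ occurs
exactly in the nonzero entries joining $\{1,2,3\}$ to $\{4,5,6\}$, so all cyclic
products lie in $\Z[\eta]$. They generate $k$, because $\tau^2$ does. Under every
embedding which is non-trivial on $k$, the matrix $C$ has rank $4$ and a positive
definite $4\times4$ block, so it is positive semidefinite. These are the conditions of
Vinberg's arithmeticity criterion \cite{V1}. Hence the reflection group of $\PP$ is
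arithmetic, with real field of definition $k$.

Its field of definition $K=k(\sqrt{9-4\tau^2})$ has degree $8$. The element
$9-4\tau^2$ is congruent to $1$ modulo $4$ and has norm $-59$, so
$\D_K=1125^2\cdot59$. This completes the proof. \qed

\end{document}
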